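\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cf}{\widetilde{f}}
\newcommand{\cRic}{\widetilde{\Ric}{}_\phi^m}
\newcommand{\cF}{\widetilde{F}{}_\phi^m}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{label=$(\roman*)$,itemsep=1pt}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
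\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short construction of the weighted ambient metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A31; 53A55}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Case and Khaitan on the existence, uniqueness and obstruction tensor of weighted ambient metrics. One tensorial formula replaces the geodesic normal form, the reduction to straight metrics, and the analysis of the Ricci tensor component by component.
\end{abstract}

\maketitle

\section{Introduction}

The ambient space of Fefferman and Graham~\cite{FG1985,FG2012} turns questions about a conformal manifold into questions about a formally Ricci flat manifold with two more dimensions. It underlies the description of scalar conformal invariants~\cite{BEG} and the definition of the GJMS operators~\cite{GJMS}. Case and Khaitan~\cite{CK} extended it to smooth metric measure spaces, and their extension has led to weighted GJMS operators~\cite{KhaitanGJMS} and weighted renormalized volume coefficients~\cite{KhaitanVolume}.

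The data of a \emph{smooth metric measure space} $(M^d,g,f,m,\mu)$ are a Riemannian manifold $(M^d,g)$, a smooth function $f>0$, and constants $m\geq0$ and $\mu\in\bR$. We always take $m$ finite. The role of the Ricci tensor is shared by
\[
 \Ric_\phi^m:=\Ric-\frac{m}{f}\nabla^2f,\qquad F_\phi^m:=f\Delta f+(m-1)\bigl(|\nabla f|^2-\mu\bigr).
\]
The \emph{conformal class} $[g,f]$ consists of all $(e^{2\Upsilon}g,e^{\Upsilon}f)$ with $\Upsilon\in C^\infty(M)$. Informally, a weighted ambient space is a homogeneous extension $(\cg,\cf)$ of $(t^2g,tf)$ from $\{\rho=0\}$ into $\bR_+\times M\times\bR\ni(t,x,\rho)$ for which $\cRic$ and $\cF$ vanish to high order in $\rho$. With the definitions of Section~\ref{sec:ambient}, the result is the following.

\begin{Theorem}[{cf.\ \cite[Theorem~1.1]{CK}}]\label{main}
Fix a conformal class $(M^d,[g,f],m,\mu)$ with $d\geq3$ and $0\leq m<\infty$.
\begin{enumerate}
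\item It has a weighted ambient space, and any two are ambient-equivalent.
\item Suppose that $d+m=2n$ is an even integer. Given a weighted ambient space normalized relative to $(g,f)$, set
\[
 \mO_{ij}:=c\,\partial_\rho^{n-1}\big|_{\rho=0}\bigl(\cRic\bigr)_{ij},\qquad
 \mF:=c\,\partial_\rho^{n-1}\big|_{\rho=0}\cF,\qquad
 c:=\frac{(-2)^{n-1}(n-1)!}{2n-2}.
\]
Then $\mO$ and $\mF$ are local conformal invariants of weight $2-d-m$, and $\tr_g\mO=mf^{-2}\mF$. If $m>0$, then $\mO=0$ if and only if some weighted ambient space satisfies $\cRic,\cF=O(\rho^\infty)$. If $m=0$, then the same holds with $\cF$ omitted, and both can be made $O(\rho^\infty)$ if and only if $\mO=0$ and $\mF=0$.
\end{enumerate}
\end{Theorem}

Our statement differs from that of~\cite{CK} in two ways. When $d+m$ is even, our ambient-equivalence is one order stronger. Also, the case $m=0$ of $(ii)$ is stated separately; Remark~\ref{rk:m0} shows that this is necessary.

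The proof in~\cite{CK} follows that of~\cite{FG2012} and has four stages. The metric is put in a geodesic normal form. A first induction shows that it may be taken to be straight. A second induction solves the tangential equations; it involves a $2\times2$ system which degenerates both at order $(d+m)/2$ and at order $d+m$. Finally, the remaining components of $\cRic$, and a compatibility condition at order $d+m$, are recovered from the Bianchi identity, separately for $d+m$ even, odd and nonintegral. Normal forms are also used in the later treatments~\cite{KhaitanDensity,MSP} of related ambient spaces.

We use neither the normal form nor straightness, and we compute no Christoffel symbols of an ambient metric. Write $\gamma=(\cg,\cf)$ and $\sE=(\cRic,-\cf^{-2}\cF)$, and let $Q$ be the squared length of the dilation field. If $\sE=O(\rho^{k-1})$ with $k\geq2$, then the substitution
\begin{equation}\label{iteration}
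 \gamma\longmapsto\gamma+\frac{Q\,\sE(\gamma)}{k(d+m-2k)}
\end{equation}
removes the leading error up to a multiple of $\dd Q$, and linear algebra removes that multiple. Thus $k=(d+m)/2$ is the only exceptional order. The formula which justifies~\eqref{iteration}, Proposition~\ref{key}, also gives uniqueness, the invariance of $\mO$, and the continuation past the critical order. We take no result from~\cite{CK} or~\cite{FG2012}: beyond basic differential geometry, we need only the first variation of the Ricci tensor and Borel's lemma. The straight and normal representative found in~\cite{CK}, which is useful for explicit computations, is not part of Theorem~\ref{main} and is not constructed here.

The ingredients have precedents in the unweighted setting. The splitting of the linearized Ricci operator into a Laplacian and a gauge term is the one used by DeTurck~\cite{DeTurck} and Graham--Lee~\cite{GrahamLee}. The commutator of the ambient Laplacian with $Q^k$ comes from~\cite{GJMS}. Matsumoto~\cite{Matsumoto} applied it to $2$-tensors in order to study variations of a given ambient metric, and this is the closest antecedent of Proposition~\ref{key}. When $m=0$, Lemma~\ref{conical} is due to \v{C}ap and Gover~\cite{CapGover}. Using the Bianchi identity to show that the leading error can be solved away is a familiar device; see Hintz's work on asymptotically de Sitter metrics~\cite{HintzGluing,Hintz}, which includes a brief derivation of their expansion. The form of~\eqref{iteration} is modeled on Fefferman's iteration for the complex Monge--Amp\`ere equation~\cite{Fefferman}.

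Section~\ref{sec:smms} contains two identities valid on every smooth metric measure space. Section~\ref{sec:ambient} gives the definitions and describes the geometry along $\{\rho=0\}$. Section~\ref{sec:formal} contains the proof of Theorem~\ref{main}.

\section{Smooth metric measure spaces}\label{sec:smms}

In this section $g$ has any signature, $\gamma=(g,f)$, and $v:=\log f$. A \emph{pair} $\sh=(h,u)$ consists of a symmetric $2$-tensor and a function. We set
\[
 \gamma+\sh:=\bigl(g+h,e^{u/2}f\bigr),\qquad \one:=(g,1),\qquad \Tr\sh:=\tr_gh+mu,
\]
so that the difference of two metric measure structures is a pair. (For integral $m$, think of $\sh$ as the tensor $h+uf^2g_F$ on a warped product $M\times_fF^m$.) With $S:=\nabla^2v+\dd v\otimes\dd v$, the curvature of $\gamma$ is the pair
\[
 \sE(\gamma):=\bigl(\Ric_\phi^m,-f^{-2}F_\phi^m\bigr)=\bigl(\Ric-mS,\ -\Delta v-m|\dd v|^2+(m-1)\mu e^{-2v}\bigr).
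\]
Let $\Delta_\phi:=\tr_g\nabla^2+m\nabla_{\nabla v}$ act on each entry of a pair, and put $\beta h:=\dv h-\frac12\dd\tr_gh$. The weighted Bianchi operator on pairs and the weighted Killing operator on one-forms are
\[
 B\sh:=\beta h+m\,h(\nabla v,\cdot)-m\bigl(\tfrac12\dd u+u\,\dd v\bigr),\qquad
 K\xi:=\bigl(\Sym\nabla\xi,\langle\xi,\dd v\rangle\bigr).
\]
Note that $2K\xi=(\mL_Xg,2Xv)$ is the variation of $\gamma$ under the flow of $X=\xi^\sharp$.

The first identity is the known weighted Bianchi identity (cf.\ \cite[Section~2]{CK}).

\begin{Lemma}\label{bianchi}
It holds that $B\sE(\gamma)=0$.
\end{Lemma}

\begin{proof}
We have $\beta\Ric=0$ and, using the Ricci identity,
\[
 \beta S=\Ric(\nabla v,\cdot)+\bigl(\tfrac12\dd+\dd v\bigr)\Delta v,\qquad S(\nabla v,\cdot)=\bigl(\tfrac12\dd+\dd v\bigr)|\dd v|^2 .
\]
Hence $B\sE=-m\bigl(\tfrac12\dd+\dd v\bigr)\bigl((m-1)\mu e^{-2v}\bigr)=0$.
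\end{proof}

The second identity describes how $\sE$ varies. We write $\equiv$ for equality modulo terms which are smooth multiples of undifferentiated components of $\sh$.

\begin{Lemma}\label{variation}
It holds that
\[
 \sE(\gamma+\sh)-\sE(\gamma)\equiv-\tfrac12\Delta_\phi\sh+KB\sh+q(\nabla\sh),
\]
where the entries of $q(\nabla\sh)$ are linear combinations of contractions of $\nabla h\otimes\nabla h$, $\nabla h\otimes\dd u$ and $\dd u\otimes\dd u$.
\end{Lemma}

\begin{proof}
In coordinates, with $y=(g_{ij},v)$, we have $\sE=a_2(y)\partial^2y+a_1(y)(\partial y,\partial y)+a_0(y)$, where $a_1$ is a linear combination of contractions with $g^{-1}$. Adding $(h,u/2)$ to $y$ changes each $a_j(y)$ by multiples of components of $\sh$. The left side is therefore congruent to the linearization of $\sE$ plus a term $q(\nabla\sh)$. Denote linearizations by dots. The standard formulas~\cite[Theorem~1.174]{Besse}
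\[
 \dot\Gamma_{ij}^l=\tfrac12\bigl(\nabla_ih_j^l+\nabla_jh_i^l-\nabla^lh_{ij}\bigr),\qquad
 (\Ric)^{\displaystyle\cdot}\equiv-\tfrac12\tr_g\nabla^2h+\Sym\nabla\beta h,
\]
together with $\dot v=u/2$, give
\begin{align*}
 \dot S&\equiv\tfrac12\nabla_{\nabla v}h+\Sym\nabla\bigl(\tfrac12\dd u+u\,\dd v-h(\nabla v,\cdot)\bigr),\\
 \bigl(\Delta v+m|\dd v|^2\bigr)^{\displaystyle\cdot}&\equiv\tfrac12\Delta u-\langle\beta h,\dd v\rangle+m\langle\dd u,\dd v\rangle\equiv\tfrac12\Delta_\phi u-\langle B\sh,\dd v\rangle .
\end{align*}
Thus $\dot\sE\equiv-\frac12\Delta_\phi\sh+KB\sh$.
\end{proof}

\section{Weighted ambient spaces}\label{sec:ambient}

From now on $d\geq3$ and $N:=d+m$. Put $n:=N/2$ if $N$ is an even integer and $n:=\infty$ otherwise. In either case $n\geq2$.

Let $\mG$ be the ray bundle over $M$ whose sections are the elements of $[g,f]$. A representative $(g,f)$ identifies $(t,x)\in\bR_+\times M$ with $(t^2g_x,tf(x))\in\mG$. We regard $\mG$ as the hypersurface $\{\rho=0\}$ of $\mG\times\bR$, with inclusion $\iota$. The dilations $\delta_s(t,x,\rho)=(st,x,\rho)$ are generated by $T=t\partial_t$. The index $0$ refers to $t$, and $i,j$ refer to $M$. All objects are defined on dilation-invariant neighborhoods of $\mG$, which we shrink as needed.

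An identity holds \emph{along $\mG$} if all of its components hold at $\rho=0$; this is stronger than its pullback by $\iota$. Tensors given along $\mG$ are extended to be independent of $\rho$. A covariant $r$-tensor $A$ has \emph{weight} $w$ if $\delta_s^*A=s^{w+r}A$, and a pair has weight $w$ if both entries do.

For a pair $\sP=(P,p)$ on $\mG$, set $\Tr_M\sP:=t^{-2}g^{ij}P_{ij}+mp$. We call $\sP$ \emph{horizontal} if $P(T,\cdot)=0$. For a pair $\sh$ near $\mG$, we write $\sh=O^+(\rho^k)$ if $\sh=O(\rho^k)$ and $\iota^*(\rho^{-k}\sh)$ is horizontal and annihilated by $\Tr_M$. By $O^+(\rho^\infty)$ we mean $O(\rho^\infty)$.

\begin{Definition}
A \emph{weighted pre-ambient space} is a metric measure structure $\gamma=(\cg,\cf)$ of Lorentzian signature near $\mG$ such that $\delta_s^*\gamma=(s^2\cg,s\cf)$ and $\iota^*\gamma=(t^2g,tf)$. It is a \emph{weighted ambient space} if $\sE(\gamma)=O^+(\rho^{n-1})$. It is \emph{normalized} relative to $(g,f)$ if $\cg=t^2g+2t\,\dd t\,\dd\rho$ along $\mG$.
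\end{Definition}

\begin{Definition}
A diffeomorphism between neighborhoods of $\mG$ is \emph{admissible} if it commutes with dilations and fixes $\mG$ pointwise. Weighted pre-ambient spaces $\gamma_1$ and $\gamma_2$ are \emph{ambient-equivalent} if $\gamma_2-\Phi^*\gamma_1=O^+(\rho^n)$ for some admissible $\Phi$.
\end{Definition}

For finite $n$, the condition $\sE=O^+(\rho^{n-1})$ says that $\cRic,\cF=O(\rho^{n-1})$ and that
\[
 \bigl(\cRic\bigr)_{00},\quad\bigl(\cRic\bigr)_{0i},\quad g^{ij}\bigl(\cRic\bigr)_{ij}-mf^{-2}\cF
\]
are $O(\rho^n)$, exactly as in~\cite[Section~3]{CK}. Ambient-equivalence is defined there with $\rho^{n-1}$ in place of $\rho^n$. Every space in normal form in the sense of~\cite{CK} is normalized.

Pullback by an admissible map multiplies $\iota^*(\rho^{-k}\sh)$ by a nowhere vanishing function, so it preserves the conditions $O^+(\rho^k)$. Also, an equivariant map which fixes $\mG$ pointwise and has invertible differential along $\mG$ is admissible near $\mG$. This follows from the inverse function theorem along $M\times\{0\}$, applied to the induced map of $M\times\bR$.

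Let $\gamma$ be a weighted pre-ambient space. From here on, $\nabla$, $v$, $\one$ and the operators of Section~\ref{sec:smms} are those of $\gamma$. The pair $\sE(\gamma)$ has weight $-2$, and the difference of two weighted pre-ambient spaces has weight $0$. Set
\[
 \theta:=\cg(T,\cdot),\qquad Q:=\cg(T,T),\qquad\tau:=\dd t/t .
\]
Homogeneity gives $\mL_T\cg=2\cg$ and $Tv=1$, so that
\begin{equation}\label{homothety}
 K\theta=\one,\qquad\nabla\theta=\cg+\tfrac12\dd\theta .
\end{equation}
Along $\mG$, the vector $T$ is null and $T^\perp$ is the tangent space of $\mG$. The plane orthogonal to all the $\partial_i$ contains a unique null vector $V$ with $\theta(V)=1$, and every pair $\sA=(A,a)$ satisfies
\begin{equation}\label{trace}
 \Tr\sA=2A(T,V)+\Tr_M\iota^*\sA\qquad\text{along }\mG.
\end{equation}

\begin{Lemma}\label{normalize}
There is an admissible $\Phi$ such that $\Phi^*\gamma$ is normalized.
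\end{Lemma}

\begin{proof}
The vector field $t^2V$ is dilation-invariant and transverse to $\mG$. Let $\Phi(z,\rho)$ be the image of $z\in\mG$ under its flow at time $\rho$. Then $\Phi_*\partial_\rho=t^2V$ along $\mG$, as required.
\end{proof}

We call $\gamma$ \emph{conical} if $\nabla T=\mathrm{Id}$ along $\mG$; equivalently, if $\dd\theta=0$ along $\mG$. The next lemma shows that every weighted ambient space is conical.

\begin{Lemma}\label{conical}
A weighted pre-ambient space $\gamma$ is conical if and only if $\iota^*\sE(\gamma)$ is horizontal.
\end{Lemma}

\begin{proof}
Let $X$ and $Y$ be tangent to $\mG$. Since $\iota^*\theta=0$, we have $\iota^*\dd\theta=0$, so $\nabla_YT-Y$ is orthogonal to $\mG$ by~\eqref{homothety}. Hence $\nabla_YT=Y+\eta(Y)T$ for a dilation-invariant one-form $\eta$ on $\mG$. Differentiating again yields
\[
 \widetilde R(X,Y)T=\dd\eta(X,Y)T+\eta(Y)X-\eta(X)Y .
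\]
The endomorphism $\widetilde R(\cdot,Y)T$ takes values in $T^\perp$, so its trace can be computed on this $(d+1)$-dimensional space. Moreover, $\nabla^2\cf(Y,T)=YT\cf-(\nabla_YT)\cf=-\eta(Y)\cf$. Therefore
\[
 \cRic(Y,T)=\dd\eta(T,Y)+N\eta(Y).
\]
If $\gamma$ is conical, then $\eta=0$ and the left side vanishes. Conversely, suppose that the left side vanishes. Taking $Y=T$ gives $\eta(T)=0$. Then $\dd\eta(T,\cdot)=\mL_T\eta=0$, and so $\eta=0$. Thus the kernel of the two-form $\dd\theta$ contains a hyperplane at each point of $\mG$, which forces $\dd\theta=0$ there.
\end{proof}

Suppose that $\gamma$ is conical. Then $\dd Q=2\theta$ along $\mG$, so $Q$ is a defining function for $\mG$. The Leibniz rule gives
\begin{equation}\label{leibniz}
 B\bigl(Q^k\sA\bigr)=kQ^{k-1}\sigma\sA+Q^kB\sA,\qquad K\bigl(Q^k\xi\bigr)=kQ^{k-1}\kappa\xi+Q^kK\xi,
\end{equation}
where
\[
 \sigma\sA:=A(\nabla Q,\cdot)-\tfrac12(\Tr\sA)\,\dd Q,\qquad\kappa\xi:=\bigl(\Sym(\dd Q\otimes\xi),0\bigr).
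\]

\begin{Lemma}\label{algebra}
If $\gamma$ is conical, then the following hold along $\mG$.
\begin{enumerate}
\item The map $\kappa$ is injective, and its image consists of the pairs with $\iota^*\sA=0$.
\item If $\sigma\sA=0$, then $\iota^*\sA$ is horizontal and $\Tr_M\iota^*\sA=0$.
\item Every one-form $\xi$ of weight $w$ equals $\sigma\sA$ for a pair $\sA$ of weight $w-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part $(i)$ holds because $\dd Q$ spans the conormal bundle of $\mG$. Along $\mG$ we have $\sigma\sA=2A(T,\cdot)-(\Tr\sA)\theta$. Hence $\iota^*\sigma\sA=2(\iota^*A)(T,\cdot)$ and, by~\eqref{trace}, $(\sigma\sA)(V)=-\Tr_M\iota^*\sA$. This proves $(ii)$. For $(iii)$, the tensor $H:=\Sym(\tau\otimes\xi)-\frac12\xi(T)\tau\otimes\tau$ satisfies $2H(T,\cdot)=\xi$. Since $\sigma\one=-N\theta$, we may take $\sA=(H,0)-N^{-1}(\tr_{\cg}H)\one$.
\end{proof}

\section{Formal theory}\label{sec:formal}

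All parts of Theorem~\ref{main} follow from one computation. To state it, define
\[
 \Lambda\sP:=(N-2)\sP+(\Tr_M\sP)\,\iota^*\one
\]
on horizontal pairs. The eigenvalues of $\Lambda$ are $N-2$ and $2N-2$, so $\Lambda$ is invertible.

\begin{Proposition}\label{key}
Let $\gamma$ be conical, let $\sA=(A,a)$ have weight $-2k$ for an integer $k\geq1$, and set $\sD:=\sE(\gamma+Q^k\sA)-\sE(\gamma)$.
\begin{enumerate}
\item If $k\geq2$, then $\sD=k(k-1)Q^{k-2}\kappa\sigma\sA+O(\rho^{k-1})$.
\item If $k\geq2$ and $\sigma\sA=0$ along $\mG$, then $\sD=O(\rho^{k-1})$ and $\iota^*(Q^{1-k}\sD)=k(2k-N)\,\iota^*\sA$.
\item If $k=1$ and $A(T,\cdot)=0$ along $\mG$, then $\iota^*\sD=-\Lambda\iota^*\sA$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\nabla Q=2T+QZ$. From $TQ=2Q$ we obtain $\langle Z,T\rangle=0$, and hence $ZQ=O(\rho)$. Since $\dv T+mTv=N+2$, it follows that
\[
 |\nabla Q|^2=4Q+O(\rho^2),\qquad\Delta_\phi Q=2(N+2)+O(\rho).
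\]
Thus $\Delta_\phi Q^k=2k(N+2k)Q^{k-1}+O(\rho^k)$. As $\gamma$ is conical and $\sA$ has weight $-2k$, we also have $\nabla_{\nabla Q}\sA=2\nabla_T\sA=-4k\sA$ along $\mG$. Therefore $\Delta_\phi(Q^k\sA)=2k(N-2k)Q^{k-1}\sA+O(\rho^k)$, and Lemma~\ref{variation} becomes
\begin{equation}\label{master}
 \sD=k(2k-N)Q^{k-1}\sA+K\bigl(kQ^{k-1}\sigma\sA+Q^kB\sA\bigr)+q\bigl(\nabla(Q^k\sA)\bigr)+O(\rho^k).
\end{equation}

Let $k\geq2$. The quadratic term is $O(\rho^{2k-2})$, hence $O(\rho^k)$, and $(i)$ follows from~\eqref{leibniz}. If $\sigma\sA=0$ along $\mG$, then the second term of~\eqref{master} has the form $K(Q^k\xi)=kQ^{k-1}\kappa\xi+O(\rho^k)$. Since $\iota^*\kappa\xi=0$, this gives $(ii)$.

In case $(iii)$, the quadratic term equals $q(\dd Q\otimes\sA)$ along $\mG$. Its pullback vanishes: a factor $\dd Q$ with a free index is killed by $\iota^*$, while one contracted with $A$ or with $\dd Q$ gives zero because $\nabla Q=2T$. The second term of~\eqref{master} has the form $K\bigl(-(\Tr\sA)\theta+Q\xi\bigr)$. Since $\iota^*\theta=0$, equations~\eqref{homothety} and~\eqref{trace} show that it pulls back to $-(\Tr_M\iota^*\sA)\,\iota^*\one$.
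\end{proof}

\subsection{Solving $\sE=O(\rho^k)$}

We pass from $\sE=O(\rho^{k-1})$ to $\sE=O(\rho^k)$ through the intermediate condition
\begin{equation}\tag{$*_k$}
 \sE=O(\rho^{k-1})\qquad\text{and}\qquad\iota^*\bigl(\rho^{1-k}\sE\bigr)=0 .
\end{equation}

\begin{Lemma}\label{step}
Let $\gamma$ be a weighted pre-ambient space.
\begin{enumerate}
\item If $k\geq2$ and $\sE(\gamma)=O(\rho^{k-1})$, then $\sE(\gamma)=O^+(\rho^{k-1})$. If also $2k\neq N$, then the result of the substitution~\eqref{iteration} satisfies $(*_k)$.
\item If $k\geq1$ and $\gamma$ satisfies $(*_k)$, then $\sE(\gamma+Q^{k+1}\sA)=O(\rho^k)$ for some $\sA$ of weight $-2k-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases $\iota^*\sE(\gamma)=0$, so $\gamma$ is conical and $\sE(\gamma)=Q^{k-1}\se$ with $\se$ of weight $-2k$.

$(i)$ Lemma~\ref{bianchi} and~\eqref{leibniz} give $\sigma\se=0$ along $\mG$. Now apply Lemma~\ref{algebra}$(ii)$, and Proposition~\ref{key}$(ii)$ with $\sA=\se/(k(N-2k))$.

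$(ii)$ By Lemma~\ref{algebra}, along $\mG$ we can write $\se=\kappa\xi$ and solve $k(k+1)\sigma\sA=-\xi$. Now apply Proposition~\ref{key}$(i)$ with $k+1$ in place of $k$.
\end{proof}

\begin{Theorem}\label{existence}
There is a weighted ambient space normalized relative to $(g,f)$.
\end{Theorem}

\begin{proof}
Start from
\[
 \gamma_0:=\bigl(2\rho\,\dd t^2+2t\,\dd t\,\dd\rho+t^2g,\ tf\bigr).
\]
Here $\theta=\dd(t^2\rho)$ is closed, so $\gamma_0$ is conical and $\iota^*\sE(\gamma_0)$ is horizontal. Let $\sA$ be the pullback of $\Lambda^{-1}\iota^*\sE(\gamma_0)$ by the projection $\mG\times\bR\to\mG$. By Proposition~\ref{key}$(iii)$, $\gamma_0+Q\sA$ satisfies $(*_1)$. Lemma~\ref{step}$(ii)$ then yields $\sE=O(\rho)$.

For each $k$ with $2\leq k<n$ in turn, the two parts of Lemma~\ref{step} achieve $\sE=O(\rho^k)$ by a change which is $O(\rho^k)$. If $n$ is finite, we reach $\sE=O(\rho^{n-1})$, which is $O^+(\rho^{n-1})$ by Lemma~\ref{step}$(i)$. If $n=\infty$, the Taylor series in $\rho$ stabilize. We realize their limit on $\{t=1\}$ by Borel's lemma and extend by homogeneity.
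\end{proof}

\subsection{Uniqueness}

Proposition~\ref{key} only controls $\iota^*\sA$. The rest of $\sA$ is accounted for by diffeomorphisms.

\begin{Lemma}\label{gauge}
Let $\gamma$ be conical, let $k\geq1$, and let $\sA$ have weight $-2k$ and satisfy $\iota^*\sA=0$. Then $\Phi^*\gamma=\gamma+Q^k\sA+O(\rho^{k+1})$ for an admissible $\Phi=\mathrm{id}+O(\rho^{k+1})$.
\end{Lemma}

\begin{proof}
Write $\sA=\kappa\xi$ along $\mG$. The vector field $X:=Q^{k+1}\xi^\sharp/(2k+2)$ is dilation-invariant; let $\Phi$ be its flow at time one. Since $X=O(\rho^{k+1})$, both $\mL_X^2\cg$ and $X^2v$ are $O(\rho^{2k})$. Taylor's formula in the flow parameter gives $\Phi^*\gamma-\gamma=2KX^\flat+O(\rho^{2k})$, and~\eqref{leibniz} completes the proof.
\end{proof}

\begin{Theorem}\label{uniqueness}
Any two weighted ambient spaces $\gamma_1$, $\gamma_2$ for the same conformal class are ambient-equivalent. If $n$ is finite, then $\iota^*(Q^{1-n}\sE)$ is the same for both.
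\end{Theorem}

\begin{proof}
Neither the hypotheses nor the conclusions are affected by admissible pullbacks. By Lemma~\ref{normalize}, we may therefore assume that
\begin{equation}\label{agree}
 \gamma_2=\gamma_1+Q^k\sA
\end{equation}
with $k=1$. Here $Q$, $\sigma$ and $\kappa$ always belong to the current $\gamma_1$. Note that $\sD=\sE(\gamma_2)-\sE(\gamma_1)=O(\rho^{n-1})$. We claim that if~\eqref{agree} holds with $k<n$, then we can arrange that $\iota^*\sA=0$. Pulling back $\gamma_1$ by the map of Lemma~\ref{gauge} then gives~\eqref{agree} with $k+1$.

Let $k=1$. Both spaces are conical and $\theta_2-\theta_1=QA(T,\cdot)$, so $\dd Q\wedge A(T,\cdot)=0$ along $\mG$. Hence $A(T,\cdot)=\lambda\,\dd Q$ there, for a function $\lambda$ of weight $-2$. The first entry of $\kappa(2\lambda\tau)$ has the same contraction with $T$ along $\mG$. After applying Lemma~\ref{gauge} to $\gamma_1$ and $\kappa(2\lambda\tau)$, we may thus assume that $A(T,\cdot)=0$ along $\mG$. Proposition~\ref{key}$(iii)$ now gives $\iota^*\sA=0$.

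Let $2\leq k\leq n$. Since $\sD=O(\rho^{k-1})$ and $\kappa$ is injective, parts $(i)$ and $(ii)$ of Proposition~\ref{key} give
\begin{equation}\label{compare}
 \sigma\sA=0\ \text{ along }\mG,\qquad\iota^*\bigl(Q^{1-k}\sD\bigr)=k(2k-N)\,\iota^*\sA .
\end{equation}
If $k<n$, then $\sD=O(\rho^k)$ and $2k\neq N$, so $\iota^*\sA=0$. This proves the claim.

If $n$ is finite, we arrive at~\eqref{agree} with $k=n$. The first equation in~\eqref{compare} and Lemma~\ref{algebra}$(ii)$ give $\gamma_2-\gamma_1=O^+(\rho^n)$. The second gives $\iota^*(Q^{1-n}\sD)=0$, which is the last assertion because $Q_2=Q_1+O(\rho^2)$.

If $n=\infty$, the maps used at step $k$ are $\mathrm{id}+O(\rho^{k+1})$, so the Taylor series of their successive compositions stabilize. The limit is the Taylor series of an admissible $\Phi$. Indeed, embed $\mG\times\bR$ in a Euclidean space, apply Borel's lemma on $\{t=1\}$, compose with the retraction of a tubular neighborhood, and extend equivariantly. Then $\gamma_2-\Phi^*\gamma_1=O(\rho^\infty)$.
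\end{proof}

\subsection{The weighted obstruction tensor}

\begin{proof}[Proof of Theorem~\ref{main}]
Part $(i)$ follows from Theorems~\ref{existence} and~\ref{uniqueness}.

Let $n$ be finite. A normalized weighted ambient space has $\dd Q=2\theta=2t^2\dd\rho$ along $\mG$, so $Q=2t^2\rho+O(\rho^2)$. Since $\iota^*(Q^{1-n}\sE)$ is horizontal,
\begin{equation}\label{obstruction}
 2^{n-1}(n-1)!\,c\;\iota^*\bigl(Q^{1-n}\sE\bigr)=t^{2-N}\bigl(\mO,\,-(tf)^{-2}\mF\bigr).
\end{equation}
By Theorem~\ref{uniqueness}, the left side depends only on the conformal class. Passing to $(e^{2\Upsilon}g,e^\Upsilon f)$ replaces $t$ by $e^{-\Upsilon}t$ and fixes $tf$. Hence $\mO$ and $\mF$ are well defined and are multiplied by $e^{(2-N)\Upsilon}$. Applying $\Tr_M$ to~\eqref{obstruction} gives $\tr_g\mO=mf^{-2}\mF$.

To see that $\mO$ and $\mF$ are local, compute them from the space of Theorem~\ref{existence}, using the formula in the proof of Lemma~\ref{algebra}$(iii)$. This space is obtained from $\gamma_0$ in finitely many explicit steps, none of which changes $(\cg,\cf)$ along $\mG$. Each step involves only sums, products, derivatives, the inverses of $\cg$ and $\cf$, and division by $Q=2t^2\rho+O(\rho^2)$ or, along $\mG$, by $\dd Q=2t^2\dd\rho$. By induction, all Taylor coefficients in $\rho$ at $t=1$ are universal polynomials in $g^{ij}$, $f^{-1}$, $\mu$ and the coordinate derivatives of $g_{ij}$ and $f$. The same is then true of $\mO$ and $\mF$.

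If some weighted ambient space has $\sE=O(\rho^\infty)$, then~\eqref{obstruction} vanishes by Theorem~\ref{uniqueness}. Conversely, the vanishing of $\mO$ and $\mF$ is precisely the condition $(*_n)$. Lemma~\ref{step}$(ii)$, which has no exceptional order, then gives $\sE=O(\rho^n)$. The induction in Theorem~\ref{existence} continues for all $k>n$ and yields $\sE=O(\rho^\infty)$. If $m>0$, then $\mO=0$ implies $\mF=0$ by the trace identity, and we are done.

If $m=0$, then $B$, $\Tr$, $\sigma$ and the first entry of $\sE$ involve neither $\cf$ nor the second entries of pairs. The preceding paragraph therefore also applies with all second entries deleted. It shows that $\mO=0$ if and only if we can achieve $\cRic=O(\rho^\infty)$. In doing so we change $\cg$ only by $O(\rho^{n+1})$, so $(\cg,\cf)$ remains a weighted ambient space.
\end{proof}

\begin{Remark}
The continuation past the critical order is purely algebraic because we do not require $\nabla T=\mathrm{Id}$ away from $\mG$. Already for $m=0$, that requirement imposes a divergence equation on the coefficient of $\rho^n$; see~\cite[Theorem~3.10]{FG2012}.
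\end{Remark}

\begin{Remark}\label{rk:m0}
When $m=0$, the vanishing of $\mO$ does not imply that of $\mF$. Take Euclidean $\bR^4$ with $f=1$, $m=0$ and $\mu=1$. Let $\cg$ be the metric of $\gamma_0$ and let $\cf=te^{-\rho/2}$. With $r=t\rho$, the metric
\[
 \cg=2\,\dd t\,\dd r+t^2|\dd x|^2=2\,\dd t\,\dd\bigl(r-\tfrac12t|x|^2\bigr)+|\dd(tx)|^2
\]
is flat, and its Laplacian acts on functions of $(t,r)$ as $2\partial_t\partial_r+4t^{-1}\partial_r$. For $v=\log t-r/(2t)$ we find $\cF=\cf^2\Delta v+1=1-e^{-\rho}$. Thus $(\cg,\cf)$ is a weighted ambient space with $\mO=0$ and $\mF\neq0$, and no weighted ambient space for these data has $\cRic,\cF=O(\rho^\infty)$.
\end{Remark}

\end{document}
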